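# Phase separation of a binary mixture of BECs in a double well potential: beyond the Holstein-Primakoff approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase separation threshold of the two-species Bose-Hubbard dimer for a large number of atoms, at any ratio of charging to Josephson energy and any asymmetry between the species. The threshold is given by an exact variational formula and lies strictly below the Holstein-Primakoff value. For equal intraspecies interactions the transition is continuous, and both its location and the soft mode frequency depend on the parity of the total atom number. For strong, unequal interactions it is of first order in an explicit range of parameters. Finally, we obtain the low-lying spectrum across the transition in the regime for which the Holstein-Primakoff approach was designed. Even there the true critical point is displaced by much more than the width of the critical region.

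## I. INTRODUCTION

A Bose-Einstein condensate (BEC) in a double well is one of the simplest systems in which tunneling and interactions compete [1]. As the charging energy grows, the junction passes from the Rabi to the Josephson and then to the Fock regime [2]. Along the way the relative phase fluctuates more and more, and mean field theory must be replaced by a quantum phase model [3]. Binary mixtures with tunable interactions [4] add a further possibility: the two species may separate into different wells [5].

Citro, Naddeo and Orignac [6] studied this system with a linearized Holstein-Primakoff (HP) transformation (see also Ref. [7]). They found two harmonic modes and located the phase separation at the point where the lower frequency vanishes. Bogoliubov and continuous-variable methods later described the separated phase and the collapse of the spectrum [8,9], and small systems were diagonalized numerically [10]. These analytical treatments give a continuous transition at the HP threshold, which remains in use in recent work [11]. For a single collective spin, the harmonic approximation has been justified rigorously at nondegenerate minima in the mean field scaling [12]. In the opposite limit of very strong interactions, Ziń, Oleś and Sacha [13] analyzed the transition of two identical species with a second order effective Hamiltonian.

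Here we solve the threshold problem over the whole crossover, without linearization. The physical idea is that the mean field energy is almost flat along one direction, so that the zero-point energy of the stiff mode decides the transition. A similar mechanism produces the mixed bubbles of Naidon and Petrov [14] in extended gases, and fluctuation-driven first order transitions have been discussed for optical lattices [15]. We treat the stiff mode exactly. This reveals a first order transition and a parity effect, neither of which is contained in the HP theory. The latter differs from the parity effect known for pair tunneling of one species [16].

In Section II we recall the model. In Section III we find the ground state and the exact threshold, and in Section IV we evaluate the threshold and the order of the transition. Section V gives the soft mode for equal interactions of any strength. Section VI treats the regime of Ref. [6]. Conclusions follow, and the strong coupling coefficients are derived in the Appendix.

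## II. THE MODEL

With $\hbar=1$, the two-mode Hamiltonian of Ref. [6] is

$$
H=\sum_{i=a,b}\Big[\tfrac12\Lambda_i(J_z^i)^2-K_iJ_x^i\Big]+\Lambda_{ab}J_z^aJ_z^b, \tag{1}
$$

where $\Lambda_i,K_i>0$, the spins have length $J^i=N_i/2$, and $N=N_a+N_b$. Its eigenvalues are $E_0<E_1\le\dots$. The HP stability condition reads

$$
|\Lambda_{ab}|<\Lambda_{ab}^{\rm HP}=\sqrt{(\Lambda_a+K_a/J^a)(\Lambda_b+K_b/J^b)}. \tag{2}
$$

The rotation $e^{i\pi J_x^b}$ reverses the sign of $\Lambda_{ab}$. Every result below therefore has an attractive counterpart, in which both species gather in the same well [9]. We take $\Lambda_{ab}\ge0$.

Let $m_i$ be the eigenvalue of $J_z^i$, and set

$$
v_i=\sqrt{\Lambda_i},\quad R_i=J^i+\tfrac12,\quad T_i=K_iR_i,\quad x_i=\frac{m_i}{R_i},\quad n=v_am_a+v_bm_b,
$$

$$
\gamma=\frac{v_bR_b}{v_aR_a},\qquad \Lambda_{ab}=v_av_b+\frac{d}{R_aR_b}. \tag{3}
$$

The $T_i$ are the Josephson energies and the $x_i$ are the relative imbalances. On the lattice of points $m=(m_a,m_b)$, the diagonal part of $H$ is $\frac12n^2+d\,x_ax_b$. The matrix element between $m_i$ and $m_i+1$ is $-\frac12t_i(m_i+\frac12)$, where

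$$
t_i(u)=T_i\sqrt{1-u^2/R_i^2}.
$$

For $N\Lambda_i\gg K_i$ and large $N$, the threshold (2) corresponds to

$$
d_{\rm HP}=\tfrac12(\gamma T_a+T_b/\gamma). \tag{4}
$$

We shall often use the following identity. For any real symmetric operator $X$ with off-diagonal elements $-w_{mm'}$, and real functions $F,\psi$,

$$
\langle F\psi,XF\psi\rangle=\sum_mF^2\psi\,(X\psi)+\sum_{\langle mm'\rangle}w_{mm'}\psi(m)\psi(m')\,[F(m)-F(m')]^2. \tag{5}
$$

It contains the standard localization (IMS) formula [17]: splitting a state with functions $\zeta_c$ that satisfy $\sum_c\zeta_c^2=1$ and vary on a scale $L$ changes its energy by $O(\max w/L^2)$. The letters $c,C$ denote positive constants independent of $N$.

## III. GROUND STATE

In Sections III–V we let $N_a,N_b\to\infty$ with fixed parities and fixed $\Lambda_i$, $T_i$, $d$. The ratio $N_a/N_b$ tends to a positive limit, and $\gamma$ stands for its limiting value. No assumption is made on $\Lambda_i/T_i$.

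On the infinite lattice $\mathcal L=\mathbb Z^2+(J^a,J^b)$ define

$$
h(A,B)=\tfrac12n^2-A\cos\phi_a-B\cos\phi_b,\qquad \mathcal E(A,B)=\inf\operatorname{spec}h(A,B), \tag{6}
$$

where $e^{i\phi_i}$ shifts $m_i$ by one. The function $\mathcal E$ is concave, being an infimum of affine functions. In each argument it is even and has Lipschitz constant at most one. In particular it is nonincreasing for $A,B\ge0$.

We first bound the energy from below. Split any normalized state into pieces supported in squares of side $L$. Within each square, replacing the $t_i$ and $x_i$ by constants costs $O(\sqrt{L/N})$, even at the boundary $|m_i|=J^i$. The frozen Hamiltonian is bounded below by means of Eq. (6). The localization error is $O(L^{-2})$, so $L\simeq N^{1/5}$ gives

$$
\langle H\rangle\ge\Big\langle\mathcal E\Big(T_a\sqrt{1-x_a^2},\,T_b\sqrt{1-x_b^2}\Big)+d\,x_ax_b\Big\rangle-CN^{-2/5}. \tag{7}
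$$

States of bounded energy have bounded $\langle n^2\rangle$. Hence every limiting distribution of $x$ is supported on the line $x_a=-\gamma x_b$. We parametrize this line by $s=-x_ax_b$, where $0\le s\le s_m=\min(\gamma,1/\gamma)$. At $s=s_m$ at least one species lies entirely in one well. On the line, the function averaged in Eq. (7) equals $W(s)-ds$, with

$$
W(s)=\mathcal E\Big(T_a\sqrt{1-\gamma s},\,T_b\sqrt{1-s/\gamma}\Big). \tag{8}
$$

For the upper bound fix $s<s_m$. Choose a finitely supported state whose energy for the corresponding operator (6) is within $\epsilon$ of $W(s)$. Translate it by a vector $\ell\in\mathbb Z^2$ such that

$$
(\ell_a/R_a,\ \ell_b/R_b)\to(\sqrt{\gamma s},\,-\sqrt{s/\gamma}),\qquad v_a\ell_a+v_b\ell_b\to0.
$$

Such vectors exist. If $v_a/v_b$ is rational, take multiples of an integer vector orthogonal to $(v_a,v_b)$. Otherwise use the fact that an irrational rotation returns to any neighborhood of zero with bounded gaps. The translated state has energy at most $W(s)-ds+\epsilon+o(1)$.

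The two bounds coincide, since $W$ is continuous. We have proved:

**Result 1.** *The ground state energy satisfies*

$$
E_0\to\min_{0\le s\le s_m}[W(s)-ds]. \tag{9}
$$

*In any sequence of states whose energy tends to this value, $x$ concentrates on the points $\pm(\sqrt{\gamma s},-\sqrt{s/\gamma})$ with $s$ a minimizer. Therefore the imbalances vanish for $d<d_c$ and are macroscopic and opposite for $d>d_c$, where*

$$
d_c=\inf_{0<s\le s_m}\frac{W(s)-W(0)}{s}. \tag{10}
$$

By concavity of $E_0$, the order parameter $-\langle x_ax_b\rangle$ is nondecreasing in $\Lambda_{ab}$, and it vanishes at $\Lambda_{ab}=0$. Equation (10) thus locates its onset on the whole repulsive axis.

The same proof applies when $\Lambda_i\to0$ at a fixed ratio, with $N^2\Lambda_i\to\infty$. Then $\mathcal E=-A-B$, the function $W$ is strictly convex, and $d_c=d_{\rm HP}$. The HP threshold is therefore the weak coupling limit of Eq. (10).

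## IV. PHASE SEPARATION

We first show that, for all positive $\Lambda_i$ and $T_i$,

$$
0<d_c<d_{\rm HP}. \tag{11}
$$

Put $\tau=\sqrt{1-s_ms}$. Monotonicity and concavity give

$$
W(s)\ge\mathcal E(\tau T_a,\tau T_b)\ge\tau W(0)+(1-\tau)\mathcal E(0,0).
$$

Hence $d_c\ge\frac12s_m[\mathcal E(0,0)-W(0)]$. This is positive, because mixing a site of nearly minimal $n^2$ with a neighbor lowers the energy by a finite amount.

For the other inequality, let $g(u)$ be the zero-point energy $\mathcal E+A+B$ at $A=T_a(1+\gamma u/2)$, $B=T_b(1+u/(2\gamma))$. The uncertainty relation for $n$ and $\sin\phi_a$ implies

$$
8\langle n^2\rangle\langle1-\cos\phi_a\rangle\ge\Lambda_a\langle\cos\phi_a\rangle^2.
$$

It follows that $g(u)\to\infty$ as $u\to\infty$. Since $g$ is concave, its one-sided derivatives are strictly positive. Thus $d_c\le W'(0^+)=d_{\rm HP}-g'(0^-)<d_{\rm HP}$.

### A. Equal intraspecies interactions

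Let $\Lambda_a=\Lambda_b=\Lambda$, with arbitrary populations and tunneling amplitudes. Put $M=m_a+m_b$ and Fourier transform in $m_a$ at fixed $M$. At quasimomentum $\theta$, the operator (6) becomes a chain with potential $\Lambda M^2/2$ and hopping of modulus $|Ae^{i\theta}+B|/2$. Hence

$$
\mathcal E(A,B)=\varepsilon_\pm(A+B)\qquad(A,B\ge0), \tag{12}
$$

where $\varepsilon_\pm(q)$ is the lowest eigenvalue of the Mathieu operator $-\frac{\Lambda}{2}\partial_\phi^2-q\cos\phi$. The boundary condition is periodic ($+$) for even $N$. It is antiperiodic ($-$) for odd $N$, since $M$ is then a half-integer. For $q>0$ this eigenvalue is simple, with a positive eigenvector $\chi(M)$, and it is analytic and strictly decreasing.

To find the order of the transition we use the Lee-Yang theorem of Suzuki and Fisher [18]. It states that, for spins $1/2$ with Hamiltonian

$$
-\sum_{j<l}\sum_{\alpha=x,y,z} I^\alpha_{jl}\sigma^\alpha_j\sigma^\alpha_l-\tfrac12K\sum_j\sigma_j^x,\qquad I^x_{jl}\ge|I^y_{jl}|,\ |I^z_{jl}|,
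$$

the partition function vanishes only at imaginary $K$. The partition function is even and of exponential type, so it is a constant times $\prod_j(1+K^2/k_j^2)$ with real $k_j$. The free energy, and hence the ground state energy, is therefore convex in $K^2$.

Apply this to $-\frac\Lambda2(J_x^2+J_y^2)-KJ_x$ for $N$ spins. By the Perron-Frobenius theorem its ground state is permutation symmetric. In that sector it equals $\frac\Lambda2J_z^2-KJ_x$ up to a constant. For $K=2q/(N+1)$, the hopping amplitudes of the latter operator are at most $q/2$ and tend pointwise to $q/2$. Its lowest eigenvalue therefore tends to $\varepsilon_\pm(q)$ along even or odd $N$.

Thus $\varepsilon_\pm$ is convex in $q^2$. The convexity is strict, because $\varepsilon_\pm$ is analytic and behaves as $-q$ at infinity. Along the path (8), the function $(A+B)^2$ is strictly decreasing in $s$. It is also concave, since $AB$ is a geometric mean of affine functions. Hence $W$ is strictly convex, and $d_c=W'(0)$.

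**Result 2.** *For $\Lambda_a=\Lambda_b$ the transition is continuous at every interaction strength, and*

$$
d_c=Z_\pm d_{\rm HP},\qquad Z_\pm=-\varepsilon_\pm'(q)=\langle\cos\phi\rangle_\pm,\qquad q=T_a+T_b. \tag{13}
$$

The two parities always have different thresholds, with $Z_+<Z_-$. Indeed, the Mathieu ground states $\psi_\pm$ are even and positive on $[0,\pi)$, with $\psi_+'(\pi)=0$ and $\psi_-(\pi)=0$. Hence $\varepsilon_->\varepsilon_+$, and

$$
\big[\psi_+^2(\psi_-/\psi_+)'\big]'=-\frac2\Lambda(\varepsilon_--\varepsilon_+)\psi_+\psi_-<0.
$$

The ratio $\psi_-/\psi_+$ therefore decreases, which raises the average of $\cos\phi$.

For $q\ll\Lambda$, ordinary perturbation theory gives

$$
Z_+=\frac{2q}{\Lambda}+O(q^3/\Lambda^3),\qquad Z_-=\frac12+\frac{q}{2\Lambda}+O(q^2/\Lambda^2). \tag{14}
$$

The first expression corresponds to the second order regime of Ref. [13]. Adding one atom of either species multiplies $d_c$ by the large factor $\Lambda/(4q)$.

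### B. Unequal intraspecies interactions

Let $r=\Lambda_a/\Lambda_b\notin\{1,4^{\pm1},9^{\pm1}\}$. Assume that $\sqrt r$ is irrational, or that $N_a$ and $N_b$ are both even. In the Appendix we prove that, for $A,B=O(\tau)$ and $\tau\to0$,

$$
\mathcal E=-\frac{A^2}{\Lambda_a}-\frac{B^2}{\Lambda_b}+\frac74\Big(\frac{A^4}{\Lambda_a^3}+\frac{B^4}{\Lambda_b^3}\Big)-\frac{8(\Lambda_a+\Lambda_b)A^2B^2}{\Lambda_a\Lambda_b(\Lambda_a-\Lambda_b)^2}+\text{remainder}, \tag{15}
$$

where the remainder has Lipschitz constant $O(\tau^4)$.

Take both $T_i$ proportional to $\tau$. Along the path (8), $A$ and $B$ change by $O(\tau s)$. Therefore, uniformly in $s$,

$$
\sigma(s)\equiv\frac{W(s)-W(0)}s=\sigma_0+\Gamma s+O(\tau^5), \tag{16}
$$

where $\sigma_0=\gamma T_a^2/\Lambda_a+T_b^2/(\gamma\Lambda_b)+O(\tau^4)$ and

$$
\Gamma=\frac74\Big(\frac{\gamma^2T_a^4}{\Lambda_a^3}+\frac{T_b^4}{\gamma^2\Lambda_b^3}\Big)-\frac{8(\Lambda_a+\Lambda_b)T_a^2T_b^2}{\Lambda_a\Lambda_b(\Lambda_a-\Lambda_b)^2}.
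$$

With $p=\lim K_a/K_b$, the condition $\Gamma<0$ becomes

$$
7\,(p^2+r^5p^{-2})(r-1)^2<32\,r^3(r+1). \tag{17}
$$

Suppose it holds. Then $\sigma(s)>\sigma(s_m)$ whenever $s<s_m-C\tau$. For $d>d_c$, a minimizer of $s[\sigma(s)-d]$ has $\sigma(s)<d$. It cannot lie in that range, because $s_m$ would give a lower value.

**Result 3.** *Under condition (17), for sufficiently small Josephson energies, the transition is of first order. At $d_c$ the order parameter jumps from zero to $s_m-O(\tau)$, which is almost its largest allowed value.*

The criterion is sharp in this limit. If $\Gamma>0$, Eq. (16) puts every minimizer within $O(\tau^{1/2})$ of that of a convex parabola, so no jump survives as $\tau\to0$.

For $K_a=K_b$, Eq. (17) reads $7(u-2)(u^2-u-1)<32$ with $u=r+1/r$. It holds for all $2/5\le r\le5/2$, $r\ne1$.

## V. STATIONARY STATES

We now find the soft mode for $\Lambda_a=\Lambda_b$ and $d<d_c$, dropping the subscript $\pm$. Define

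$$
h_0=h(T_a,T_b)-\varepsilon(q)\ge0,\qquad \kappa=\frac{d_c-d}{R_aR_b},\qquad H'=h_0+\kappa m_a^2,
$$

and note that $M^2\le C(1+h_0)$.

Fix a small $\eta>0$. On states supported in $|x|\ge\eta/2$, both $H-\varepsilon(q)$ and $H'$ exceed a positive constant for large $N$. For the former this follows from Result 1. By localization, restricting either operator to $|x|\le\eta$ changes its low eigenvalues by $O(N^{-2})$. In this region, expanding $t_i$ gives, as quadratic forms,

$$
H-\varepsilon(q)=h_0+\tfrac12\sum_iT_i\,x_i\cos\phi_i\,x_i+d\,x_ax_b+O(\eta^2|x|^2+N^{-2}). \tag{18}
$$

Equation (12) implies $h_0\pm\eta\cos\phi_i\ge\varepsilon(q\mp\eta)-\varepsilon(q)$, and therefore

$$
\pm(\cos\phi_i-Z)\le h_0/\eta+C\eta.
$$

We also have $x_ih_0x_i\le C(\eta^2h_0+N^{-2})$ in this region. To see it, use Eq. (5) with $\psi=\chi(M)$, which solves $h_0\psi=0$. On each bond write $x_i'F'-x_iF=x_i'(F'-F)+(x_i'-x_i)F$, with $F$ evaluated at the end where $\chi$ is larger.

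These two inequalities allow us to replace $\cos\phi_i$ by $Z$ in Eq. (18). Substituting $m_b=M-m_a$ and using Eq. (13), we find that $H-\varepsilon(q)$ lies between the forms $(1\pm C\eta)H'\pm C/(\eta N^2)$.

After the Fourier transform of Section IV A, $H'=-\kappa\partial_\theta^2+h_0(\theta)$. The lowest eigenvalue of $h_0(\theta)$ is

$$
\varepsilon(|T_ae^{i\theta}+T_b|)-\varepsilon(q)=\frac{ZT_aT_b}{2q}\theta^2+O(\theta^4).
$$

It vanishes only at $\theta=0$, where it is simple and isolated. Localizing near this point costs $O(\kappa)$. There a smooth unitary transformation makes the lowest eigenvector independent of $\theta$. It adds a bounded operator to $\partial_\theta$, which changes the kinetic form by a factor $1\pm\eta$ and a term $O(\kappa/\eta)$. What remains is a gapped sector and a one-dimensional well with a quadratic minimum, whose low levels become harmonic as $\kappa\to0$. Letting $N\to\infty$ and then $\eta\to0$, the min-max principle gives:

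**Result 4.** *For $\Lambda_a=\Lambda_b$, $d<d_c$ and each fixed $k$,*

$$
E_k=\varepsilon_\pm(q)+(k+\tfrac12)\Omega+o(N^{-1}),\qquad
\Omega^2=\frac{2Z_\pm T_aT_b}{T_a+T_b}\,\frac{Z_\pm d_{\rm HP}-d}{R_aR_b}. \tag{19}
$$

For $Z_\pm=1$ this is the leading term of the lower HP frequency of Ref. [6]. That frequency thus becomes asymptotically exact at every interaction strength after the substitution $K_i\to Z_\pm K_i$.

## VI. SEMICLASSICAL REGIME

We return to the setting of Ref. [6]. Now $\Lambda_i$ and $K_i$ are fixed and arbitrary, while $N_a,N_b\to\infty$ in proportion, so that $T_i\sim N$. Define

$$
\omega^2=\sum_i\Lambda_iT_i,\quad D=\frac{\Lambda_aT_a\Lambda_bT_b}{\omega^2},\quad G=\sum_i\Lambda_i^2T_i,\quad \beta=\sum_i\frac{K_i}{8\Lambda_i^2R_i^3},
$$

$$
\alpha=\frac1{8\omega}\Big(\frac{K_a}{R_a}+\frac{K_b}{R_b}\Big),\qquad \Lambda_{ab}^*=\Lambda_{ab}^{\rm HP}-v_av_b\,\alpha. \tag{20}
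$$

We assume $|\Lambda_{ab}-\Lambda^*_{ab}|\le CN^{-3/2}$, a range that includes $\Lambda_{ab}^{\rm HP}$. Let $\lambda_k$ be the eigenvalues of

$$
-\frac D2\partial_z^2+U(z),\qquad U(z)=\frac{\Lambda_{ab}^*-\Lambda_{ab}}{v_av_b}z^2+\beta z^4-U_0, \tag{21}
$$

where $U_0$ is chosen so that $\min U=0$. Trial functions of width $N^{5/8}$ at a minimum show that $\lambda_k=O(N^{-1/4})$. Below, $\tilde O$ denotes a bound up to powers of $\ln N$.

The soft coordinate is $z=(\Lambda_bT_bv_am_a-\Lambda_aT_av_bm_b)/\omega^2$. It satisfies $\sum_iT_i\partial_{m_i}^2=\omega^2\partial_n^2+D\partial_z^2$, and $m=(z/v_a,-z/v_b)$ on the line $n=0$.

*Localization.* Equation (5) with $\psi=1$ gives $H\ge V$, where

$$
V=\tfrac12n^2+d\,x_ax_b-\tfrac12\sum_{i,\pm}t_i(m_i\pm\tfrac12).
$$

Concavity of $t_i$ and $\sqrt{1-x^2}\le1-x^2/2-x^4/8$ imply

$$
V+T_a+T_b\ge\tfrac14n^2+c\,z^4/N^3-C.
$$

Put $\rho^2=n^2N^{-1/2}+z^2N^{-7/4}$. Let $\Psi$ be a normalized eigenfunction with energy $E\le-T_a-T_b+CN^{1/2}$. Across a bond, $\rho$ changes by $O(N^{-1/4})$. Equation (5), with $X=H-E$, $\psi=\Psi$ and $F=e^\rho$, then gives

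$$
\sum_m(c\rho^2-C)e^{2\rho}\Psi^2\le0,
$$

and hence $\|e^\rho\Psi\|\le C$. This is Agmon's argument [17]. We may thus restrict to $\rho\le\ln^2N$, with errors smaller than any power of $N$. In this region

$$
n=\tilde O(N^{1/4}),\qquad \xi\equiv N^{-1/4}+|z|/N=\tilde O(N^{-1/8}).
$$

*Elimination of the stiff mode.* The function $V-n^2/2$ is even and has second derivatives $O(N^{-1})$. Expanding it in $n$ and completing the square, we get

$$
V=\tfrac12\nu^2+V|_{n=0}+\tilde O(\xi^2),\qquad \nu=n+n_0(z),\qquad n_0=\partial_nV|_{n=0}=O(\xi).
$$

With $\omega(z)^2=\sum_i\Lambda_it_i(z/v_i)$, choose

$$
\psi=\exp\Big[-\frac{\nu^2}{2\omega(z)}-\frac{3G\nu^2}{32\omega^4}+\frac{G\nu^4}{96\omega^5}\Big]. \tag{22}
$$

Then $\partial_n^j\psi/\psi=\tilde O(N^{-j/4})$ and $\partial_z\partial_n^j\psi/\psi=\tilde O(\xi N^{-1-j/4})$. Terms with two or more $z$ derivatives are $\tilde O(N^{-2})$. Moreover $t_i(m_i\pm\frac12)=t_i(z/v_i)+\tilde O(\xi N^{1/4})$, and the values for the two signs differ by $\tilde O(\xi)$. Taylor expansion of the lattice differences gives

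$$
\frac{H\psi}{\psi}=V-\frac{\omega(z)^2}{2}\frac{\partial_n^2\psi}{\psi}-\frac G{24}\frac{\partial_n^4\psi}{\psi}+\tilde O(\xi^2).
$$

To the same accuracy, the two derivative terms, with their signs, are

$$
-\frac{\nu^2}2+\frac{\omega(z)}2+\frac{G\nu^4}{24\omega^4}-\frac{G\nu^2}{4\omega^3}+\frac{3G}{32\omega^2}
\qquad\text{and}\qquad
-\frac{G\nu^4}{24\omega^4}+\frac{G\nu^2}{4\omega^3}-\frac G{8\omega^2}.
$$

All dependence on $\nu$ cancels. The remaining terms have the expansions

$$
V|_{n=0}=-T_a-T_b+\frac{\Lambda_{ab}^{\rm HP}-\Lambda_{ab}}{v_av_b}z^2+\beta z^4+O(N\xi^6),\qquad
\frac{\omega(z)}2=\frac\omega2-\alpha z^2+O(N\xi^6).
$$

Since $N\xi^4\ge1$, we conclude that

$$
\frac{H\psi}\psi=E_*+U(z)+\tilde O(N\xi^6),\qquad E_*=-T_a-T_b+\frac\omega2-\frac G{32\omega^2}+U_0. \tag{23}
$$

For $|z|\le CN^{3/4}$ the error is $\tilde O(N^{-1/2})$. For larger $|z|$ we have $U\ge cN\xi^4$, so the error is $\tilde O(N^{-1/4})\,U$.

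*Comparison of the spectra.* The weights $\psi^2$ and $t_i$ equal $e^{-n^2/\omega}$ and $T_i$ up to factors $1+\tilde O(N^{-1/4})$. The variation of $e^{-n^2/\omega}$ within a lattice cell is also such a factor. By Eqs. (5) and (23), the form of $H-E_*$ on states $F\psi$ is therefore the finite difference version of

$$
Q(f)=\int e^{-n^2/\omega}\Big[\tfrac12\sum_iT_i(\partial_{m_i}f)^2+Uf^2\Big]d^2m, \tag{24}
$$

up to such a factor and an additive error $\tilde O(N^{-1/2})\|F\|^2$. Norms here carry the weight $e^{-n^2/\omega}$. The form (24) separates, with eigenvalues $j\omega+\lambda_k$, $j\ge0$. Its low eigenfunctions can be cut off to the same region by Agmon's argument.

We pass from $f$ to $F$ by averaging over unit cells, and from $F$ to $f$ by linear interpolation on right triangles. Either operation increases the kinetic form by at most a factor $1+\tilde O(N^{-1/4})$. For the first this is Jensen's inequality. For the second, each bond is a leg of two triangles of area $1/2$.

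Regarding $F$ as a step function, the Poincaré inequality on cells gives $\|f-F\|^2\le CQ/N$ in both cases. Since $U=\tilde O(N^{1/2})$, it follows that $\|\sqrt U(f-F)\|=\tilde O(N^{-1/4})\sqrt Q$. Finally, $U$ varies by $O(\xi^3)$ within a cell, which is absorbed in the error of Eq. (23).

The min-max principle now gives the upper bound on $E_k$, which also verifies the energy condition used for localization. It then gives the matching lower bound.

**Result 5.** *For each fixed $k$, uniformly in $|\Lambda_{ab}-\Lambda_{ab}^*|\le CN^{-3/2}$,*

$$
E_k=E_*+\lambda_k+\tilde O(N^{-1/2}). \tag{25}
$$

At $\Lambda_{ab}^*$ the oscillator (21) is purely quartic. The gap is asymptotic to $(D^2\beta/4)^{1/3}$ times the gap of $-\partial_y^2+y^4$. It scales as $N^{-1/3}$, the exponent known for the Lipkin-Meshkov-Glick model [19]. Rescaling $z$ shows that the critical region has width $N^{-5/3}$ in $\Lambda_{ab}$. This is much smaller than the shift (20), which is of order $N^{-3/2}$.

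The HP threshold therefore lies inside the separated phase. At $\Lambda_{ab}^{\rm HP}$ we have $U=\beta(z^2-z_0^2)^2$, with $z_0=\sqrt{\alpha/(2\beta)}\sim N^{3/4}$. Since $\langle U\rangle=O(N^{-1/4})$, the ground state is a superposition of two packets at $m\simeq\pm(z_0/v_a,-z_0/v_b)$. The low levels form doublets spaced by $2\sqrt{D\alpha}\sim N^{-1/4}$, at the point where the HP frequency vanishes.

## VII. CONCLUSIONS AND PERSPECTIVES

We have replaced the linear stability criterion for a binary Bose-Josephson junction by the exact large-$N$ threshold (10). Quantum fluctuations always favor separation. For equal intraspecies interactions they renormalize the threshold and the soft mode through one parity-dependent factor. For strong, unequal interactions they can make the transition discontinuous. In the semiclassical regime the HP threshold is correct to leading order, but it misses the critical region.

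These statements concern the two-mode Hamiltonian (1), and the limits are taken at a fixed ratio $\Lambda_a/\Lambda_b$. For unequal interactions we have not determined the order of the transition at intermediate coupling, nor the excitation spectrum outside the semiclassical regime. When $\sqrt{\Lambda_a/\Lambda_b}$ is irrational the operator (6) is quasiperiodic, and it would be interesting to know whether localization in number space then destroys the soft mode.

## APPENDIX: COEFFICIENTS

Under the assumptions of Section IV B, $\mathcal E(A,B)$ is the bottom of the spectrum of the bichromatic lattice Hamiltonian

$$
S=-\tfrac12\partial_y^2-A\cos v_ay-B\cos v_by,\qquad y\in\mathbb R.
$$

This is a form of Aubry duality [20]. To prove it, consider the operator (6) on $L^2(\mathbb R\times\mathbb Z^2)$, with $n$ an independent real variable that each hop shifts by $\pm v_i$. It conserves $\delta=n-v_am_a-v_bm_b$, so it is a direct integral of lattice operators $h_\delta$. By Fourier transformation it is also a direct integral of operators $S_\theta$, in which the cosines carry phases $\theta_a,\theta_b$.

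The spectral bottoms of both families are continuous in the parameter and minimal at zero. Minimality follows by taking the modulus of the wave function, in the $\phi$ representation for $h_\delta$ and in the $n$ representation for $S_\theta$. The two minima thus agree. Our assumptions give $\inf_{\mathcal L}|n|=0$, so $h(A,B)$ is a translate of $h_\delta$ with arbitrarily small $\delta$. This proves the claim.

Define trigonometric polynomials $u_j$ of zero mean, homogeneous of degree $j$ in $(A,B)$, by

$$
u_1=\frac{2A}{\Lambda_a}\cos v_ay+\frac{2B}{\Lambda_b}\cos v_by,\qquad
u_j''=-\sum_{l=1}^{j-1}u_l'u_{j-l}'-2\mathcal E_j,
$$

where $\mathcal E_j$ makes the mean of the right side vanish. For $u=u_1+\dots+u_7$ and $P=\mathcal E_2+\dots+\mathcal E_7$, we have $e^{-u}Se^u=P+O(\tau^8)$ uniformly in $y$.

Subtracting the function $e^{-u}Se^u$ from $S$ leaves the form $\frac12\int e^{2u}|(e^{-u}f)'|^2dy$. Its spectral bottom is zero, because $u$ is bounded. Hence $\inf\operatorname{spec}S=P+O(\tau^8)$ for either sign of $A$ and $B$. By concavity, the one-sided derivatives of $\inf\operatorname{spec}S$ lie between its difference quotients with steps $\pm\tau^4$. They therefore differ from those of $P$, and from those of $\mathcal E_2+\mathcal E_3+\mathcal E_4$, by $O(\tau^4)$.

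It remains to compute the coefficients. With a bar denoting the mean, $\mathcal E_2=-\frac12\overline{u_1'^2}=-A^2/\Lambda_a-B^2/\Lambda_b$, and

$$
u_2'=\frac{A^2}{v_a^3}\sin2v_ay+\frac{B^2}{v_b^3}\sin2v_by+\frac{4AB}{v_av_b}\Big[\frac{\sin(v_a+v_b)y}{v_a+v_b}-\frac{\sin(v_a-v_b)y}{v_a-v_b}\Big].
$$

For $r\notin\{1,4^{\pm1},9^{\pm1}\}$, the six frequencies in $u_1$ and $u_2$ are distinct and nonzero. Thus $\mathcal E_3=-\overline{u_1'u_2'}=0$. Two integrations by parts give

$$
\overline{u_1'u_3'}=-\overline{u_1^2u_2''}=-2\Big(\frac{A^4}{\Lambda_a^3}+\frac{B^4}{\Lambda_b^3}\Big).
$$

Inserting these expressions in $\mathcal E_4=-\frac12\overline{u_2'^2}-\overline{u_1'u_3'}$ yields Eq. (15).
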